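\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A one-point argument for level sets of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15, 60G70}
\keywords{Gaussian fields, extreme values, level sets}

\begin{abstract}
We give a short proof of the theorem of Chatterjee, Dembo and Ding on the
expected supremum of a Gaussian field over one of its level sets. The proof
rotates two independent copies of the field once and evaluates them at a
single point. It also yields an explicit error bound.
\end{abstract}

\maketitle

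\section{Introduction}

This note concerns the size of the level sets of a Gaussian field, as
measured by the expected supremum. For each $n$, let
$\{\eta_{n,v}: v\in V_n\}$ be a mean zero Gaussian field on a finite or
countable set (for uncountable sets, see Remark~\ref{rem:separable}). Put
\[
\sigma_n^2=\sup_{v\in V_n}\E[\eta_{n,v}^2]
\qquad\text{and}\qquad
g_n(S)=\E\Big[\sup_{v\in S}\eta_{n,v}\Big]\quad\text{for } S\subseteq V_n ,
\]
where $\sigma_n>0$, $g_n(V_n)<\infty$ and $\sup\emptyset=-\infty$. The
sequence of fields is \emph{non-degenerate} if
$g_n(V_n)/\sigma_n\to\infty$. For $0<\alpha<1$, consider the level set
\[
U_{n,\alpha}=\{v\in V_n:\eta_{n,v}\ge \alpha g_n(V_n)\}.
\]
The set function $g_n$ is deterministic, so $g_n(U_{n,\alpha})$ is a random
variable, namely the expected supremum over $U_{n,\alpha}$ of an independent
copy of the field. Our purpose is to give a simpler proof of the following
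result of Chatterjee, Dembo and Ding \cite[Theorem 1.1]{CDD}, from which they
derive exponentially many valleys for extremal fields.

\begin{theorem}\label{thm:main}
If the sequence of fields is non-degenerate, then for each $0<\alpha<1$,
\[
\frac{g_n(U_{n,\alpha})}{g_n(V_n)}\longrightarrow\sqrt{1-\alpha^2}
\quad\text{in probability as } n\to\infty .
\]
\end{theorem}

Apart from the rotation invariance of the Gaussian law, we use only the
textbook variance bound
\begin{equation}\label{eq:var}
\var\Big(\sup_{v\in S}\eta_{n,v}\Big)\le\sigma_n^2
\qquad\text{for every nonempty } S\subseteq V_n .
\end{equation}
For finite $S$ this is the Gaussian Poincar\'e inequality applied to a
maximum of linear forms (see \cite[Theorem 5.8]{BLM}). The countable case
follows by monotone convergence and Fatou's lemma.

The work in Theorem~\ref{thm:main} lies in the lower bound. In \cite{CDD},
the range of the field is cut into about $1/\varepsilon$ levels and the upper
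bound is applied at each of them. A strict trigonometric inequality then rules
out the levels far from $\alpha$, after which $\alpha$ is shifted and
$\varepsilon$ is sent to zero. Ding, Eldan and Zhai \cite[Section 2.1]{DEZ}
use a quantitative form of this slicing to show that the maximizer of a
perturbed field lies in a high level set of the original one.

We replace all of these steps by one observation. If a pair of independent
copies $(\eta,\eta')$ is rotated into a pair $(X,Y)$, then the point where $X$
is maximal is independent of $Y$, so $Y$ is negligible there. Rotating back
gives the values of \emph{both} $\eta$ and $\eta'$ at that point, and the
point itself witnesses the lower bound.

\begin{remark}
The passage to an independent copy, the conditional use of concentration,
and the upper bound in \eqref{eq:sandwich} below are taken from \cite{CDD}.
The independent pair $(X,Y)$ is classical. It underlies the Maurey--Pisier
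proof of Gaussian concentration \cite{Pisier}, and appears in Chatterjee's
study of maximizers \cite[Section 3]{Chatterjee}. The idea of finding high
points of a field as maximizers of correlated copies is also not new; see
\cite{Chatterjee,DEZ} and, for spin glasses at general energy levels, Chen,
Handschy and Lerman \cite{CHL}. Our contribution is to combine these
ingredients so that the lower bound needs neither slicing nor the upper bound.
For a recent adaptation of the argument of \cite{CDD} to near-maximizers, see
Ota \cite[Section 1.2]{Ota}.
\end{remark}

Since nothing is discretized, keeping track of constants in the same proof
shows that the error $o(g_n(V_n))$ in Theorem~\ref{thm:main} is at most of
order $\sigma_n$.

\begin{theorem}\label{thm:rate}
For every $n$, every $0<\alpha<1$ and every
$1\le t\le(1-\alpha^2)\,g_n(V_n)/(8\sigma_n)$,
\[
\P\Big(\big|g_n(U_{n,\alpha})-\sqrt{1-\alpha^2}\,g_n(V_n)\big|
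>\frac{10\,t\,\sigma_n}{\sqrt{1-\alpha^2}}\Big)\le\frac{3}{t^2}.
\]
\end{theorem}

We end with a question that the argument leaves open.

\medskip
\noindent
$\bullet$ How far can the error in Theorem~\ref{thm:rate} be reduced for
fields that are superconcentrated in the sense of \cite{Chatterjee}, that is,
when the variance of the supremum is $o(\sigma_n^2)$?

\section{Proofs}

We drop the index $n$, write $U=U_{n,\alpha}$, and scale the field so that
$g(V)=1$. Non-degeneracy then says that $\sigma\to0$. The symbol
$O_{\P}(\sigma)$ denotes a sequence of random variables that is tight after
division by $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta'$ be an independent copy of $\eta$. Take $n$ so large that
$a=\alpha+\sqrt\sigma<1$, and put $b=\sqrt{1-a^2}$. The fields
\[
X=a\eta+b\eta',\qquad Y=b\eta-a\eta'
\]
are jointly Gaussian and uncorrelated, and each has the covariance of $\eta$.
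So they are independent copies of $\eta$. Let $w$ be the first point, in a
fixed enumeration of $V$, with $X_w\ge\sup_V X-\sigma$. By \eqref{eq:var},
both $\sup_V X$ and $X_w$ are $1+O_{\P}(\sigma)$. Since $w$ is independent of
$Y$, we have $\E[Y_w^2]\le\sigma^2$. Hence
\begin{equation}\label{eq:point}
\eta_w=aX_w+bY_w=a+O_{\P}(\sigma),\qquad
\eta'_w=bX_w-aY_w=b+O_{\P}(\sigma).
\end{equation}
As $a-\alpha=\sqrt\sigma\gg\sigma$, it follows that $w\in U$ with probability
tending to one. On this event,
\begin{equation}\label{eq:sandwich}
\eta'_w\;\le\;\sup_U\eta'\;=\;\sup_U\frac{X-a\eta}{b}
\;\le\;\frac{\sup_V X-a\alpha}{b}.
\end{equation}
Since $a\to\alpha$, both ends of \eqref{eq:sandwich} tend to
$\sqrt{1-\alpha^2}$ in probability, and therefore so does $\sup_U\eta'$.
Finally, given $\eta$ with $U\ne\emptyset$, the variable $\sup_U\eta'$ has
mean $g(U)$ and, by \eqref{eq:var}, variance at most $\sigma^2\to0$. Thus
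$g(U)\to\sqrt{1-\alpha^2}$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\beta=\sqrt{1-\alpha^2}$ and $\delta=t\sigma$, so that
$\sigma\le\delta\le\beta^2/8$. Define $b,X,Y,w$ as above, now with
$a=\alpha+3\delta<1$. Since $0\le\beta^2-b^2=a^2-\alpha^2\le6\delta$, we have
$b\ge\beta/2$ and $\beta-6\delta/\beta\le b\le\beta$. By Chebyshev's
inequality, applied conditionally on $\eta$ in the third case, each of the
events
\[
\Big\{\big|\sup_V X-1\big|>\delta\Big\},\qquad
\big\{|Y_w|>\delta\big\},\qquad
\Big\{U\ne\emptyset,\ \big|\sup_U\eta'-g(U)\big|>\delta\Big\}
\]
has probability at most $t^{-2}$. Suppose that none of them occurs. Then
$|X_w-1|\le2\delta$, so the identities in \eqref{eq:point} give
$\eta_w\ge a-3\delta=\alpha$ and $\eta'_w\ge b-3\delta$. Thus $w\in U$ and
\eqref{eq:sandwich} holds. Using $1-a\alpha=b^2+3a\delta$, we get
\[
\beta-\frac{9\delta}{\beta}\le b-3\delta\le\sup_U\eta'
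\le b+\frac{4\delta}{b}\le\beta+\frac{8\delta}{\beta},
\]
and hence $|g(U)-\beta|\le10\delta/\beta$.
\end{proof}

\begin{remark}\label{rem:separable}
Theorem~\ref{thm:main} extends at once to separable fields on uncountable
sets, with $g(S)$ understood, as usual, as the supremum of $g$ over the finite
subsets of $S$. Separability means that there is a countable $D\subseteq V$
such that, almost surely, every $v\in V$ is the limit in the canonical
pseudometric $(\E[(\eta_u-\eta_v)^2])^{1/2}$ of points $v_k\in D$ with
$\eta_{v_k}\to\eta_v$. This holds, for example, for continuous fields on
separable metric spaces. Taking closures in this pseudometric does not change
$g$. So $g(D)=g(V)$ and, almost surely, for all $0<\alpha'<\alpha$,
\[
g(U_{n,\alpha}\cap D)\le g(U_{n,\alpha})\le g(U_{n,\alpha'}\cap D).
\]
It remains to apply Theorem~\ref{thm:main} on $D$ and let
$\alpha'\uparrow\alpha$.
\end{remark}

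\end{document}
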